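\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}

\title{Extensions of Fractional Precolorings\\ and Mycielski's Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
How large must $\eps$ be to guarantee that, in a fractionally $k$-colorable
graph, fractional $(k+\eps)$-precolorings of vertices at least $d$ apart
always extend? Van den Heuvel, Kr\'al', Kupec, Sereni and Volec found the
answer for $d=4$, $2\le k<3$, and for $d=6$, $5/2\le k<3$. We give a short
elementary proof of both results. The two lower bounds come from one count
in a cyclic group. For $d=6$ the count is applied inside a Mycielski graph,
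and the endpoint $5/2$ appears as $2+\frac12$. The same graph also gives the
conjectured value for $d=7$, $5/2\le k<3$.
\end{abstract}

\section{Introduction and main results}

A partial coloring of a graph can often be completed if the colored vertices
are far apart and a spare color is available. Answering a question of
Thomassen~\cite{Th}, Albertson~\cite{Al} proved that in an $r$-colorable
graph, distance four and $r+1$ colors are always enough. Albertson and
West~\cite{AW} treated the corresponding question for circular colorings.

We consider fractional colorings; see~\cite{SU} for background. All graphs
are finite. A \emph{fractional $k$-coloring} gives each vertex a subset of
$[0,k)$ of Lebesgue measure one, with disjoint sets at the two ends of every
edge. A \emph{fractional $k$-precoloring} prescribes such sets on a set $W$
of vertices. We say that $\eps\ge0$ \emph{suffices for $(k,d)$} if, in every
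fractionally $k$-colorable graph, every fractional $(k+\eps)$-precoloring of
vertices at pairwise distance at least $d$ extends to a fractional
$(k+\eps)$-coloring.

\begin{problem}
For a rational $k\ge2$ and an integer $d\ge3$, find the infimum $g(k,d)$ of
those $\eps_0\ge0$ such that every $\eps\ge\eps_0$ suffices for $(k,d)$.
\end{problem}

Kr\'al', Krnc, Kupec, Lu\v{z}ar and Volec~\cite{KKKLV} solved this problem
for $k=2$, for $k\ge3$, and for $d=3$. For the remaining range, van den
Heuvel, Kr\'al', Kupec, Sereni and Volec obtained the following two results.

\begin{theorem}[\cite{HKKSV}]\label{main4}
If $2\le k<3$, then $g(k,4)=\frac12\bigl(\sqrt{(k-1)^2+4}-k+1\bigr)$.
\end{theorem}

\begin{theorem}[\cite{HKKSV}]\label{main6}
If $k=2$ or $5/2\le k<3$, then $g(k,6)=\frac12\bigl(\sqrt{k^2+4}-k\bigr)$.
\end{theorem}

Their proofs use universal graphs built from Kneser graphs. The lower bound
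for $d=4$ needs the Kneser spectrum, a spectral expansion inequality and the
Erd\H{o}s--Ko--Rado theorem. The lower bound for $d=6$ is the hardest part.
It rests on a dual linear program and on an optimal fractional clique in
which some neighborhood has weight one. That fractional clique is verified
by a long case analysis over circular orders.

We prove both theorems from the definitions. Our main observation is that
Mycielski's construction~\cite{My} produces such a neighborhood
automatically, namely that of its apex. Larsen, Propp and Ullman~\cite{LPU}
showed that the construction turns fractional chromatic number $r$ into
$r+1/r$, and for rational $r\ge2$ these values include $5/2$ and are dense
above it. With this choice of graph, neither fractional cliques nor linear
programs are needed. Each lower bound is obtained by adding up the measures
of three or four disjoint sets.

Several ingredients come from earlier work. The colorings in our upper
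bounds are essentially those of~\cite{HKKSV}, carried out directly in the
given graph, and Lemma~\ref{spread} is a form of a device
from~\cite{KKKLV}. We also follow~\cite{HKKSV} in averaging over evenly
spread precolors, in using expansion for $d=4$, and in measuring how much of
a precolor reappears at distance three for $d=6$. The expansion inequality
behind Lemma~\ref{count} is a case of one that holds in all
vertex-transitive graphs~\cite{Zh}; a weighted form is applied to
generalized Mycielski graphs in~\cite{ZZ}.

Section~\ref{prelim} contains two lemmas. Theorems~\ref{main4}
and~\ref{main6} are proved in Sections~\ref{four} and~\ref{six}.
Section~\ref{more} is a supplement that these proofs do not use. It recovers
the other bounds of~\cite{HKKSV} for $d\le7$, determines $g(k,7)$ for
$5/2\le k<3$, and deduces the discontinuities of $g$.

\section{Notation, definitions and preliminary results}\label{prelim}

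Throughout, $k$ is rational and $K:=k+\eps$. All sets of colors are
measurable, and $\|X\|$ is the measure of $X$. An assignment $c$ of sets to
vertices is \emph{proper} if adjacent vertices get disjoint sets. We put
$c(A):=\bigcup_{v\in A}c(v)$. When extending a precoloring, it is enough to
give the remaining vertices measure at least one, as their sets can then be
shrunk. We write $L_i(w)$ for the set of vertices at distance exactly $i$
from $w$, and $\E$ for the average over a finite index set.

The \emph{cells} of a finite family of subsets of an interval are the
non-empty regions of its Venn diagram; they partition the interval. The
first lemma places a scaled copy of a coloring in every cell.

\begin{lemma}\label{spread}
Let $G$ be fractionally $k$-colorable, and fix a finite family of subsets of
a bounded interval. Then $G$ has a proper assignment $f$ of subsets of this
interval such that $\|f(v)\cap X\|=\|X\|/k$ for every vertex $v$ and every
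union $X$ of cells of the family.
\end{lemma}

\begin{proof}
Let $P_1,\dots,P_n\subseteq[0,k)$ be the cells of a fractional $k$-coloring
of $G$. Cut each cell $X$ of the given family into $n$ pieces, the $i$-th of
measure $\|X\|\,\|P_i\|/k$. Give the $i$-th piece to the vertices whose color
set contains $P_i$.
\end{proof}

For a rational $r=p/q\ge2$ in lowest terms, the \emph{circular clique} $F_r$
(see~\cite{Vi}) has vertex set $\Z_p$, and the neighborhood of $v$ is
$N(v):=v+\{q,\dots,p-q\}$. The symbol $N$ always refers to neighborhoods in
this graph, even when it is part of a larger one. The arcs $[v/q,v/q+1)$,
taken modulo $r$, form a fractional $r$-coloring of $F_r$.

\begin{lemma}\label{count}
For every fractional $K$-coloring $c$ of $F_r$ and every $X\subseteq[0,K)$,
\begin{align}
\E_v\|c(v)\cap X\|&\le\|X\|/r,\label{small}\\
\E_v\|c(N(v))\setminus X\|&\ge(r-1)\,\E_v\|c(v)\setminus X\|.\label{expand}
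\end{align}
\end{lemma}

\begin{proof}
Let $I$ be a non-empty independent set, and let $A_t:=I+\{q,\dots,t\}$ for
$q\le t\le p-q$. Each $A_t$ is non-empty and misses $I$, so it is not closed
under adding $1$. Hence $A_{t+1}=A_t\cup(A_t+1)$ is larger than $A_t$, and
\[|N(I)|=|A_{p-q}|\ge|I|+p-2q=|I|+(r-2)q.\]
Since $|I|+|N(I)|\le p$, we get $|I|\le q$, and then $|N(I)|\ge(r-1)|I|$.
These two bounds also hold for $I=\varnothing$.

Apply them to $I_x:=\{v:x\in c(v)\}$, noting that $x\in c(N(v))$ exactly when
$v\in N(I_x)$. Integrate the first over $x\in X$ and the second over
$x\notin X$, and divide by $p$.
\end{proof}

Taking $X=[0,K)$ in~\eqref{small} shows that $F_r$ has fractional chromatic
number exactly $r$.

The precolors in our lower bounds are the $m$ equally spaced unit arcs
\[T_j:=[jK/m,\;jK/m+1)\pmod K,\qquad j=1,\dots,m.\]
Every point lies in $\lfloor m/K\rfloor$ or $\lceil m/K\rceil$ of them. So
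for every $X\subseteq[0,K)$,
\begin{equation}\label{arcs}
\E_j\|X\cap T_j\|=\|X\|/K+O(1/m).
\end{equation}
Here and below, implied constants depend only on $k$ and $\eps$.

\section{Distance four}\label{four}

The value in Theorem~\ref{main4} is the positive root of
$\eps=(1+\eps)/(k+\eps)$, so that theorem follows from the next two.

\subsection{Upper bound}

\begin{theorem}\label{up4}
If $2\le k<3$ and $\eps\ge(1+\eps)/K$, then $\eps$ suffices for $(k,4)$.
\end{theorem}

\begin{proof}
Let $C_w$, $w\in W$, be the precolors. Form a set $Y$ of spare colors by
taking the proportion $\eps/K$ of each of their cells. Apply
Lemma~\ref{spread} to $Y$ and the sets $C_w$, and then delete $Y$ from the set
of every vertex. This gives a proper assignment $f$ that avoids $Y$ and
satisfies, for all vertices $v$ and all $w\in W$,
\[\|f(v)\|=1,\qquad \|f(v)\cap C_w\|=1/K,\qquad
\|Y\|=\eps,\qquad \|Y\cap C_w\|=\eps/K.\]
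For each $w\in W$, set
\begin{equation}\label{basic}
c(w):=C_w,\qquad c(v):=(f(v)\cup Y)\setminus C_w\quad\text{for }v\in L_1(w),
\end{equation}
and set $c(v):=f(v)$ elsewhere. The graph has no triangle because $k<3$.
Since the vertices of $W$ are at least four apart, the sets $L_1(w)$ are
disjoint and their union is independent. Hence $c$ is proper. Each vertex of
$L_1(w)$ gets measure $1+\eps-(1+\eps)/K\ge1$.
\end{proof}

\subsection{Lower bound for distance four}

\begin{theorem}\label{low4}
If $2\le k<3$ and $0\le\eps<(1+\eps)/K$, then $\eps$ does not suffice for
$(k,4)$. This is witnessed by a graph with fractional chromatic number
exactly $k$.
\end{theorem}

\begin{proof}
For each vertex $v$ of $F_k$ and each $j=1,\dots,m$, add to $F_k$ a vertex
$a_{v,j}$ joined to $N(v)$, and attach to $a_{v,j}$ a leaf precolored with
$T_j$. The precolored leaves are at least four apart. The fractional
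chromatic number is still $k$, since $a_{v,j}$ can be colored like $v$, and
its leaf like a neighbor of $v$.

In an extension $c$, the three sets $T_j$, $c(a_{v,j})$ and
$c(N(v))\setminus T_j$ are pairwise disjoint. By~\eqref{expand}
and~\eqref{arcs},
\[K\ge2+\E_j\E_v\|c(N(v))\setminus T_j\|
\ge2+(k-1)\Bigl(1-\frac1K\Bigr)-O(1/m).\]
This says that $\eps\ge(1+\eps)/K-O(1/m)$, which is false for large $m$.
\end{proof}

\section{Distance six}\label{six}

The value in Theorem~\ref{main6} is the positive root of $\eps=1/(k+\eps)$,
so that theorem follows from Theorems~\ref{up6} and~\ref{low6}.

\subsection{Upper bound}

\begin{theorem}\label{up6}
If $2\le k<3$ and $\eps\ge1/K$, then $\eps$ suffices for $(k,6)$.
\end{theorem}

\begin{proof}
Start with the assignment $c$ from~\eqref{basic}, which is proper for any
$\eps$. Fix $w\in W$ and write $L_i$ for $L_i(w)$. The set $Q:=Y\cap C_w$ has
measure $\eps/K$ and is unused on $L_1\cup L_2\cup L_3$. As
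$\|f(w)\setminus C_w\|=(K-1)/K\ge\eps/K$, we can choose
$P\subseteq f(w)\setminus C_w$ with $\|P\|=\|Q\|$.

On $L_2$, rename the colors of $P$ as colors of $Q$. That is, cut $P$ into
finitely many pieces $P_i$, each contained in or disjoint from each $f(v)$;
cut $Q$ into pieces $Q_i$ with $\|Q_i\|=\|P_i\|$; and replace $P_i$ by $Q_i$
wherever it occurs on $L_2$. The assignment stays proper and no measure
changes. Now $P$ is unused on $\{w\}\cup L_2$, so we may add it to every
vertex of the independent set $L_1$. These vertices had no color of
$P\subseteq f(w)$ before, so their measure rises by $\eps/K$ to
$1+\eps-1/K\ge1$.

Only vertices at distance at least four from $W\setminus\{w\}$ were changed,
so we can do this for each $w$ in turn.
\end{proof}

\subsection{Lower bound for distance six}

Let $H_r$ be obtained from $F_r$ by adding vertices $z$ and $w$, and two
vertices $a_v,b_v$ for each vertex $v$ of $F_r$, with the following edges:
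\begin{itemize}
\item both $a_v$ and $b_v$ are joined to $z$ and to all of $N(v)$;
\item $w$ is joined to every $a_v$.
\end{itemize}
The graph $F_r$, the vertices $a_v$ and the apex $z$ form the Mycielski graph
of $F_r$. Every $b_v$ is at distance three from $w$. The next lemma is the
formula of~\cite{LPU} for this graph, with one extra term.

\begin{lemma}\label{gadget}
The graph $H_r$ is fractionally $(r+1/r)$-colorable, and every fractional
$K$-coloring $c$ of $H_r$ satisfies
\begin{equation}\label{key}
K\ge r+\frac1r+\E_v\|c(b_v)\cap c(w)\|.
\end{equation}
\end{lemma}

\begin{proof}
Split $[0,r+1/r)$ into intervals $A$, $B$, $D$ of lengths $1$, $r-1$, $1/r$,
and let $f$ be given by Lemma~\ref{spread} for $F_r$ and these intervals.
Color $z$ and $w$ with $A$, each vertex $v$ of $F_r$ with
$f(v)\cap(A\cup B)$, and $a_v$ and $b_v$ with $(f(v)\cap B)\cup D$. This
assignment is proper, and all its sets have measure one.

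Now let $c$ be a fractional $K$-coloring. For each $v$, the four sets
\[c(z),\qquad c(a_v),\qquad c(N(v))\setminus c(z),\qquad c(b_v)\cap c(w)\]
are pairwise disjoint. The first two have measure one. By~\eqref{expand}
and~\eqref{small} with $X=c(z)$, the third has average measure at least
$(r-1)(1-1/r)=r+1/r-2$. Adding up gives~\eqref{key}.
\end{proof}

\begin{theorem}\label{low6}
If $k=2$ or $5/2\le k<3$, and $0\le\eps<1/K$, then $\eps$ does not suffice
for $(k,6)$. This is witnessed by a graph with fractional chromatic number
exactly $k$.
\end{theorem}

\begin{proof}
Let $k\ge5/2$. The function $r+1/r$ increases continuously from the value
$5/2$ at $r=2$, and $K-1/K<k$. So there is a rational $r\ge2$ with
\begin{equation}\label{choice}
K-\frac1K<r+\frac1r\le k.
\end{equation}
Take $m$ copies of $H_r$ and, for each $v$, identify the $m$ copies of $b_v$.
Coloring all copies alike shows that the resulting graph is fractionally
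$k$-colorable. Add $F_k$ as a separate component to make the fractional
chromatic number exactly $k$.

The copies of $w$ are six apart; precolor the $j$-th with $T_j$. If $c$ is an
extension, then averaging~\eqref{key} over the copies and using~\eqref{arcs}
gives
\[K\ge r+\frac1r+\E_v\E_j\|c(b_v)\cap T_j\|\ge r+\frac1r+\frac1K-O(1/m).\]
For large $m$ this contradicts~\eqref{choice}.

For $k=2$, use instead $m$ copies of a path $w\,a\,z\,b$, identified at $b$.
They form a tree. In each copy the sets $c(z)$, $c(a)$ and $c(b)\cap c(w)$ are
pairwise disjoint, so the same averaging gives $K\ge2+1/K-O(1/m)$. This is
again false for large $m$.
\end{proof}

The proofs of Theorems~\ref{main4} and~\ref{main6} are now complete.

\section{Further bounds for distances up to seven}\label{more}

\subsection{Upper bounds}

Choosing the spare colors separately for each precolored vertex leads to the
remaining bounds of~\cite{HKKSV} for $d\le7$.

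\begin{theorem}[\cite{HKKSV}]\label{other}
Let $2\le k<3$. Then $\eps$ suffices for $(k,d)$ in each of these cases:
\begin{itemize}
\item[(a)] $d=5$ and $\eps\ge1/k$;
\item[(b)] $d=7$ and $\eps\ge1/(k+1)$;
\item[(c)] $d=6$, $k<5/2$ and $(k-1)\eps\ge1/K$;
\item[(d)] $d=7$, $k<5/2$ and $\eps\ge1/(k^2-k+1)$.
\end{itemize}
\end{theorem}

\begin{proof}
In (b)--(d) assume $\eps\le1/k$, since (a) covers larger values. For each
$w\in W$ choose a set $Y_w$ of measure $\eps$: disjoint from $C_w$ if $d=5$,
equal to the set $Y$ of Theorem~\ref{up4} if $d=6$, and inside $C_w$ if
$d=7$. In (c) and (d), also choose $R_w$ of measure $k\eps\le k-1$ disjoint
from $C_w\cup Y_w$.

Apply Lemma~\ref{spread} to all these sets and the precolors, and delete
$Y_w$ from the vertices within distance $\lfloor d/2\rfloor$ of $w$. No
vertex loses two different sets, so the resulting assignment $f$ gives every
vertex measure at least one. For $v\in\{w\}\cup L_1(w)$ we have
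$\|f(v)\setminus C_w\|=1-\delta$, where $\delta=(1-\|Y_w\cap C_w\|)/k$ equals
$1/k$, $1/K$ and $(1-\eps)/k$ for $d=5$, $6$ and $7$, respectively.

In (a), use~\eqref{basic} with $Y_w$ in place of $Y$. In (b), do the same and
then proceed as in Theorem~\ref{up6} with $Q=Y_w$; the set $P$ exists because
$\eps\le1/2\le1-\delta$. In both cases the vertices of $L_1(w)$ get measure
$1-\delta+\eps\ge1$.

In (c) and (d) the graph has no cycle of length three or five, since such a
cycle is not fractionally $k$-colorable. So $L_1(w)$ and $L_2(w)$ are
independent. Give $C_w$ to $w$, give $(f(v)\setminus C_w)\cup R_w$ to
$v\in L_1(w)$, and give $(f(v)\setminus R_w)\cup Y_w$ to $v\in L_2(w)$. This
is proper. Since $\|f(v)\cap R_w\|=\eps$ on these two layers, their vertices
get measure $1-\delta+(k-1)\eps\ge1$ and $1$, respectively.
\end{proof}

\subsection{Lower bound for distance seven}

The next theorem confirms the second half of~\cite[Conjecture~3]{HKKSV}. It
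uses two classical facts. First, for rational $k$, the vertices of a
fractionally $k$-colorable graph can be labeled by $t$-element subsets of
$\{1,\dots,kt\}$, for some integers $t$ and $kt$, so that adjacent vertices
have disjoint labels~\cite{SU}. Second, for $k\ge2$, a pairwise intersecting
family of these subsets contains at most the proportion $1/k$ of
them~\cite{EKR}.

\begin{theorem}\label{seven}
If $5/2\le k<3$, then $g(k,7)=1/(k+1)$.
\end{theorem}

\begin{proof}
The upper bound is Theorem~\ref{other}(b). Let $0\le\eps<1/(k+1)$. Then
$K-(1-\eps)/k<k$, so there is a rational $r\ge2$ with
$K-(1-\eps)/k<r+1/r\le k$. Fix a labeling of $H_r$ as above. For each
permutation $\sigma$ of $\{1,\dots,kt\}$ and each $j=1,\dots,m$, take a new
copy of $H_r$, apply $\sigma$ to its labels, and precolor its vertex $w$ with
$T_j$. Call the copies of the vertices $b_v$ the $b$-vertices, and join two of
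them whenever their labels are disjoint. The labels show that the graph is
fractionally $k$-colorable, and the precolored vertices are at least seven
apart.

Suppose $c$ is an extension, and let $U(S)$ be the union of the color sets of
the $b$-vertices labeled $S$. Disjoint labels have disjoint sets $U(S)$, so
$\E_S\|U(S)\|\le K/k$ by the second fact. A $b$-vertex $b$ labeled $S$
satisfies $\|c(b)\cap T_j\|\ge1-\|U(S)\setminus T_j\|$. As $\sigma$ varies,
the label of $b_v$ takes all values equally often. Averaging~\eqref{key} over
all copies and using~\eqref{arcs}, we obtain
\[K-r-\frac1r\ge1-\Bigl(1-\frac1K\Bigr)\frac Kk-O(1/m)
=\frac{1-\eps}{k}-O(1/m).\]
For large $m$ this contradicts the choice of $r$.
\end{proof}

\begin{corollary}
The function $k\mapsto g(k,d)$ is discontinuous at $3$ for $d=4,5,6,7$, and
at $5/2$ for $d=6,7$.
\end{corollary}

\begin{proof}
By~\cite{KKKLV}, the values $g(3,d)$ for $d=4,5,6,7$ are $\sqrt3-1$, $2/3$,
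$(\sqrt{17}-3)/2$ and $2/5$. As $k$ increases to $3$, the upper bounds above
tend to the smaller numbers $\sqrt2-1$, $1/3$, $(\sqrt{13}-3)/2$ and $1/4$. As
$k$ increases to $5/2$, the bounds in Theorem~\ref{other}(c) and (d) tend to
limits below $1/4$, whereas $g(5/2,6)=(\sqrt{41}-5)/4$ and $g(5/2,7)=2/7$ both
exceed $1/4$.
\end{proof}

\section{Open problems}

Our arguments do not determine $g(k,5)$ for $2<k<3$, or $g(k,6)$ and $g(k,7)$
for $2<k<5/2$; conjectured values are given in~\cite{HKKSV}. The graphs $H_r$
are not available in the latter range, because they contain $5$-cycles. For
larger distances, it is natural to try the Mycielski graphs with more layers,
known as cones (see~\cite{ZZ}).

\begin{problem}
For which $k\in(2,3)$ and $d\ge8$ do cones over circular cliques yield sharp
lower bounds on $g(k,d)$?
\end{problem}

\end{document}
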